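\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\z}{\mathbf z}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sY}{\mathsf Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{Complete Asymptotic Expansions for the Matrix Bingham and Matrix Langevin Normalizing Constants at Arbitrary Concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

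\begin{document}
\maketitle

\begin{abstract}
Let $V_{d,p}$ be the Stiefel manifold of orthonormal $p$-frames in $\R^d$. Expansions to all orders in $1/d$ are obtained for the logarithms of the normalizing constants of the matrix Bingham and matrix Langevin distributions on $V_{d,p}$. The rank $p$ may be proportional to $d$, and the parameters may be any fixed multiple of their natural size, at which the logarithms are of order $d^2$. The matrix Bingham constant is the orthogonal Harish-Chandra--Itzykson--Zuber integral. Its expansion is proved at every value of the coupling when the spectrum of one parameter has no holes, the other parameter being arbitrary. Soft spectral edges are also treated. All coefficients are real analytic and are computed from one pair of integral equations. For the matrix Langevin constant a Lee--Yang theorem is proved, and the expansion follows whenever $p/d$ is bounded away from $1$.
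\end{abstract}

\section{Introduction}

Let $d\ge p$, and let $\mathrm dX$ be the invariant probability measure on $V_{d,p}=\{X\in\R^{d\times p}\mid X'X=I_p\}$. For symmetric $A\in\R^{p\times p}$ and $\Sigma\in\R^{d\times d}$, and for $B\in\R^{d\times p}$, the \emph{matrix Bingham} and \emph{matrix Langevin} distributions have the normalizing constants
\[
\Phi_{d,p}(A,\Sigma)=\int_{V_{d,p}}\exp(\tr AX'\Sigma X)\dd X,\qquad
\Psi_{d,p}(B)=\int_{V_{d,p}}\exp(\tr B'X)\dd X .
\]
Likelihood inference requires these constants, and in practice they are often replaced by saddlepoint or Laplace approximations \cite{BW,KPW}.

Bagyan and Richards \cite{BR} obtained complete asymptotic expansions as $d\to\infty$ by bounding the tails of the zonal polynomial series. For a fixed number of terms, their matrix Bingham bound tends to zero when $p^{1/2}(\tr|A|)(\tr\Sigma^2)^{1/2}=o(d^{1/2})$, and the distribution is then asymptotically uniform. The density begins to compete with the volume of $V_{d,p}$ at a much larger scale, where $\|A\|_{\rm op}\|\Sigma\|_{\rm op}$, or $\|B\|_{\rm op}$, is of order $d$. We call the ratio of this quantity to $d$, suitably normalized, the \emph{coupling}.

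At that scale $\Phi_{d,p}$ has been studied as the orthogonal Harish-Chandra--Itzykson--Zuber integral. For $p=o(d)$, see Guionnet and Ma\"ida \cite{GM}, Huang \cite{Hu}, and Husson and Ko \cite{HK}. For $p$ proportional to $d$, the limit of $d^{-2}\log\Phi_{d,p}$ is given at every coupling by a variational formula, predicted by Matytsin \cite{Ma} and proved by Guionnet and Zeitouni \cite{GZ}. Maillard and Mourrat \cite{MM} list the few cases in which that problem has been solved explicitly, and give a convergent numerical scheme. Analyticity and lower-order terms have been obtained at small coupling: see \cite{CGM,FG} for the orthogonal group and \cite{GN,No} for the unitary group. To our knowledge, no expansion of the orthogonal integral beyond the leading term was available for proportional rank and large coupling. There is no determinantal formula from which to start.

In the present article we prove such an expansion, to all orders and with no smallness condition. We first construct the coefficients from a pair of conformal maps. We then delete the eigenvalues of $\Sigma$ one at a time, and show that the ratio of the proposed approximation to the true constant is almost a martingale. When about $d^{1/8}$ eigenvalues remain, the coupling has become so small that the zonal series can be truncated, as in \cite{BR}.

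Several tools come from earlier work. Conformal maps of the kind used here occur in Zinn-Justin's formal description of the unitary integral \cite{ZJ}. Moments are extracted by differential operators as in \cite{BCG,BG}. The integration by parts in Section \ref{s:step} is a form of the dynamical loop equation of Gorin and Huang \cite{GH}. For the matrix Langevin constant we use the method of Suzuki and Fisher \cite{SF} for Lee--Yang theorems, conformal re-expansion as in Barvinok \cite{Ba}, and the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}.

Sections \ref{s:B} and \ref{s:L} state the results for the two families, and Section \ref{s:app} describes some consequences. The proofs are collected in Section \ref{s:proofs}.

\section{Complete asymptotics for the matrix Bingham constant at arbitrary coupling}\label{s:B}

Extend $A$ by zeros to a $d\times d$ matrix. We may assume that neither this matrix nor $\Sigma$ is scalar. Write their eigenvalues as $a_-+s_Aa_i$ and $\sigma_-+s_\Sigma\sigma_i$, where $s_A,s_\Sigma>0$,
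\[
0=a_1\le\dots\le a_d=1,\qquad 0=\sigma_1\le\dots\le\sigma_d=1,
\]
and define the coupling by $t=2s_As_\Sigma/d$. For $\sigma,a\in[0,1]^n$ put
\[
J_n(t,\sigma,a)=\int_{O(n)}\exp\Bigl(\frac{nt}2\tr\bigl(\diag(\sigma)H'\diag(a)H\bigr)\Bigr)\dd H .
\]
Then
\begin{equation}\label{e:norm}
\Phi_{d,p}(A,\Sigma)=e^{c_0}J_d(t,\sigma,a),\qquad c_0=a_-\tr\Sigma+\sigma_-\tr A-d\,a_-\sigma_- .
\end{equation}

Let $\cP$ be the set of probability measures on $[0,1]$, with the weak topology. We write $\langle\mu,f\rangle=\int f\dd\mu$ and $G_\mu(x)=\langle\mu,(x-\cdot)^{-1}\rangle$. A \emph{triple} is a point $\z=(t,\mu,\nu)$ of $[0,\infty)\times\cP^2$. The triple attached to $J_n(t,\sigma,a)$ has $\mu=n^{-1}\sum\delta_{\sigma_i}$ and $\nu=n^{-1}\sum\delta_{a_i}$.

The expansion is governed by the equations
\begin{equation}\label{e:sys}
x=\int\frac{\xi(x)\,\eta'(y)}{1-t\,\xi(x)\eta(y)}\,\nu(\mathrm dy),\qquad
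y=\int\frac{\xi'(x)\,\eta(y)}{1-t\,\xi(x)\eta(y)}\,\mu(\mathrm dx),
\end{equation}
the first holding for all $x\in[0,1]$ and the second for all $y\in[0,1]$. By a \emph{solution} we mean a pair of real analytic functions on $[0,1]$ that satisfies \eqref{e:sys} and
\[
\xi(0)=\eta(0)=0,\qquad \xi(1)=1,\qquad \xi'>0,\quad\eta'>0,\qquad t\eta(1)<1 .
\]
We call $(t,\mu,\nu)$ \emph{admissible} if a solution exists for $(s,\mu,\nu)$ for every $s\in[0,t]$, and we denote by $\cR$ the set of admissible triples. At $t=0$ the only solution is $\xi(x)=x$, $\eta(y)=y$.

\begin{Theorem}\label{t:adm}
A triple has at most one solution, and $\cR$ is open. The triple $(t,\mu,\nu)$ is admissible for every $t\ge0$ if, for some $c>0$, one of the following holds:
\begin{itemize}
\item[\rm(a)] $\mu(\mathrm dx)\ge c\dd x$ on $[0,1]$, and $\nu$ is arbitrary;
\item[\rm(b)] $\mu(\mathrm dx)\ge c\,x^\alpha(1-x)^\alpha\dd x$, and $\nu[0,s]$ and $\nu[1-s,1]$ are at least $c\,s^{1+\beta}$ for $0\le s\le1$, where $\alpha,\beta\ge0$ and $\alpha\beta<1$.
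\end{itemize}
\end{Theorem}

By the zonal polynomial series \cite[Section 2]{BR}, the coefficient of $t^l$ in $n^{-2}\log J_n$ equals $f_l(1/n;\mu,\nu)$ for $n\ge l$, where $f_l(\eps;\mu,\nu)$ is a polynomial in the moments of $\mu$ and $\nu$ with coefficients rational in $\eps$. Let $f_{g,l}$ be the coefficient of $\eps^g$ in its Laurent expansion at $\eps=0$. Analyticity as a function of a measure is defined in Section \ref{s:prelim}.

\begin{Theorem}\label{t:coef}
We have $f_{g,l}=0$ for $g<0$. For each $g\ge0$ there is a real analytic function $F_g$ on $\cR$ whose Taylor series at $t=0$ is $\sum_{l\ge1}f_{g,l}t^l$. It is given by
\begin{equation}\label{e:Fg}
F_g(t,\mu,\nu)=\frac12\int_0^t\int x\,h_g(x;s,\mu,\nu)\,\mu(\mathrm dx)\,\frac{\mathrm ds}s,
\end{equation}
where
\begin{equation}\label{e:h0}
h_0(x;\z)=\int\Bigl(\frac{\xi'(u)}{\xi(x)-\xi(u)}-\frac1{x-u}\Bigr)\mu(\mathrm du)
\end{equation}
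and $h_1,h_2,\dots$ are obtained by the contour integral recursion \eqref{e:rec}.
\end{Theorem}

The main result uses the following condition, which excludes holes in the spectrum but permits repeated eigenvalues:
\begin{equation}\label{e:gap}
\sigma_j-\sigma_i\le M\,(j-i+d^{1/10})/d .
\end{equation}

\begin{Theorem}\label{t:main}
Fix $M\ge1$ and $m\ge0$, and let $\z$ be the triple attached to $(A,\Sigma)$. In each of the cases below, for all sufficiently large $d$ and all $p\le d$, the triple $\z$ is admissible and
\begin{equation}\label{e:main}
\Bigl|\log\Phi_{d,p}(A,\Sigma)-c_0-\sum_{g=0}^m d^{2-g}F_g(\z)\Bigr|\le C\,d^{1-m}.
\end{equation}
\begin{itemize}
\item[\rm(i)] $t\le M$, and \eqref{e:gap} holds for $1\le i\le j\le d$. No other condition is placed on $A$.
\item[\rm(ii)] $\z$ lies in a fixed compact set $\cC\subset\cR$, and \eqref{e:gap} holds for $\delta d\le i\le j\le(1-\delta)d$, where $\delta>0$ is a constant depending only on $\cC$.
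\end{itemize}
The constant $C$ and the lower bound on $d$ depend only on $M$, $m$ and, in case {\rm(ii)}, $\cC$.
\end{Theorem}

\begin{Remark}
(i) The number $M$ is arbitrary. If $p$ is proportional to $d$ and both spectra are spread out, the bound of \cite{BR} quoted above requires $t=o(d^{-5/2})$.

(ii) The roles of $A$ and $\Sigma$ can be interchanged. The coefficients are evaluated at the empirical measures themselves, so these need not converge.

(iii) Under (a) or (b), every $F_g$ is real analytic in $t\in[0,\infty)$. Thus no phase transition occurs at any order. Formulas \eqref{e:sys}--\eqref{e:h0} then give the limit of \cite{GZ,Ma} without a variational problem.

(iv) Some hypothesis on the spectra is needed. If $\nu=\delta_0$, then \eqref{e:sys} reduces to $\xi(x)=x$ and $ty=G_\mu(1/(t\eta(y)))$. Admissibility then means $t<G_\mu(1+)$, which is exactly the threshold of the phase transition for $p=1$ found in \cite{GM}.
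\end{Remark}

\section{Complete asymptotics for the matrix Langevin constant at arbitrary coupling}\label{s:L}

The constant $\Psi_{d,p}(B)={}_0F_1(\frac d2;\frac14B'B)$ is an entire function $\Psi_{d,p}(b)$ of the singular values $b_1,\dots,b_p$ of $B$.

\begin{Theorem}\label{t:LY}
If $b\in\mathbb C^p$ and $|\operatorname{Im}b_i|<(d-p)/2$ for all $i$, then $\Psi_{d,p}(b)\ne0$.
\end{Theorem}

Let $\nu_B=d^{-1}\sum_{i=1}^p\delta_{b_i/d}$. The Taylor coefficients in $s$ of $d^{-2}\log\Psi_{d,p}(sB)$ are polynomials in the moments of positive order of $\nu_B$, with coefficients rational in $1/d$. Collecting the terms in $d^{-g}$ defines a formal power series $L_g(s,\nu_B)$.

\begin{Theorem}\label{t:L}
Let $K\ge2$ be an integer, $p\le(1-1/K)d$, and $\|B\|_{\rm op}\le Kd$. Each series $L_g(s,\nu_B)$ converges near $s=0$ and continues analytically along $[0,1]$. For every $m\ge0$,
\[
\Bigl|\log\Psi_{d,p}(B)-\sum_{g=0}^m d^{2-g}L_g(1,\nu_B)\Bigr|\le C\,d^{1-m}
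\]
and $|L_m(1,\nu_B)|\le C$, where $C$ depends only on $K$ and $m$.
\end{Theorem}

No condition on the spacing of the singular values is needed. The proof expresses $L_g(1,\nu_B)$ as a geometrically convergent series computed from the zonal polynomials.

\section{Implications for applications}\label{s:app}

The leading term determines the matrix Bingham likelihood only up to a factor $e^{o(d^2)}$. By Theorem \ref{t:main}, three terms determine it up to a factor tending to one:
\[
\Phi_{d,p}(A,\Sigma)=\exp\bigl(c_0+d^2F_0(\z)+dF_1(\z)+F_2(\z)\bigr)\bigl(1+O(d^{-1})\bigr).
\]
Case (i) applies, for every $A$ with $t\le M$, when the eigenvalues of $\Sigma$ are the quantiles of a density bounded below on an interval that supports it. Case (ii) and Theorem \ref{t:adm}(b) apply when they are the quantiles of a semicircle law or of a Marchenko--Pastur law without an atom, $A=\theta dI_p$ with $\theta\neq0$ fixed, and $p/d$ has a limit in $(0,1)$. This is the Bingham distribution on the Grassmann manifold.

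As an example of the formulas, let $\mu$ be uniform. The second equation of \eqref{e:sys} gives $\eta(y)=(1-e^{-ty})/t$. Applying \eqref{e:Fg} and \eqref{e:h0} with $\mu$ and $\nu$ interchanged, we find
\[
F_0=\frac t4\int y\,\nu(\mathrm dy)+\frac14\iint\log\frac{\sinh(t(y-u)/2)}{t(y-u)/2}\,\nu(\mathrm dy)\,\nu(\mathrm du),
\]
which is one of the known solvable cases \cite{MM}.

The expansion also gives the fluctuations of $T=\tr AX'\Sigma X-c_0$ under the matrix Bingham distribution. Suppose that the triples $\z_d$ converge to $\z\in\cR$, and that for every $\delta>0$ condition \eqref{e:gap} holds on $[\delta d,(1-\delta)d]$ with some $M$. Since $\E e^{sT/d}=J_d(t(1+s/d),\sigma,a)/J_d(t,\sigma,a)$, formula \eqref{e:main} shows that
\[
T/d-d\,(t\partial_tF_0)(\z_d)-(t\partial_tF_1)(\z_d)
\]
converges in law to a centered normal variable with variance $(t^2\partial_t^2F_0)(\z)$.

\section{Proofs}\label{s:proofs}

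\subsection{Analytic functionals and properties of the integrals $J_n$}\label{s:prelim}

The symbol $\oint$ denotes a counterclockwise integral \emph{divided by} $2\pi i$. A function holomorphic near a Jordan curve splits as $f=f_++f_-$, where $f_+$ is holomorphic inside the curve, and $f_-$ is holomorphic outside and vanishes at infinity.

For a bounded domain $U\supset[0,1]$, let $\mathcal H(U)$ be the Banach space of bounded holomorphic functions on $U$. Let $E(U)$ be the closed span, in its dual, of the point masses on $[0,1]$. By the identity theorem, $E(U)$ contains $\delta_x$ for all $x\in U$. Its norm induces the weak topology on $\cP$. Let $U_\rho$ be the complex $\rho$-neighborhood of $[0,1]$.

A function of $\z$ is \emph{analytic} if, near each point and for some $\rho>0$, it extends holomorphically to complex $t$ and to $\mu,\nu\in E(U_\rho)$ of mass one. The extension is locally unique, because the differences of probability measures span a dense subspace of the functionals of mass zero. On a compact set we may use one $\rho$, one radius and one bound, so Cauchy's estimates hold uniformly. We put $\nabla f(x)=\partial_x\,Df(\mu)[\delta_x-\delta_0]$. For $\mu=n^{-1}\sum\delta_{\sigma_i}$ we then have $\partial f/\partial\sigma_i=n^{-1}\nabla f(\sigma_i)$.

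We use two classical facts. First, $J_n$ is a multivariate Bessel function (see \cite[Section 3.1]{PX}). If $s_{ij}$ interchanges $\sigma_i$ and $\sigma_j$, and $T_i=\partial_{\sigma_i}+\frac12\sum_{j\ne i}(\sigma_i-\sigma_j)^{-1}(1-s_{ij})$, then
\begin{equation}\label{e:dunkl}
\sum_iT_i^kJ_n=\sum_j(nta_j/2)^kJ_n,\qquad k\ge0 .
\end{equation}
Second, let $H$ be Haar distributed, and let $b_1,\dots,b_{n-1}$ be the eigenvalues of a principal submatrix of order $n-1$ of $H'\diag(a)H$. They interlace the $a_j$. If the $a_j$ are distinct, then on the interlacing set $b$ has the Dixon--Anderson density \cite[Section 4.2]{Fo}, proportional to
\begin{equation}\label{e:DA}
\prod_{k<l}|b_k-b_l|\prod_{l,j}|b_l-a_j|^{-1/2}.
\end{equation}
Write $|a|=\sum a_j$. The submatrix is orthogonally invariant, and the omitted diagonal entry is $|a|-|b|$. Hence, if $\hat\sigma$ is obtained from $\sigma$ by deleting one entry $x$, then
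\begin{equation}\label{e:corner}
J_n(t,\sigma,a)=\E\Bigl[e^{ntx(|a|-|b|)/2}\,J_{n-1}\bigl(\tfrac{nt}{n-1},\hat\sigma,b\bigr)\Bigr].
\end{equation}

\subsection{The proof of Theorem \ref{t:adm}}

Given a solution, put $r=1/(t\eta(1))\in(1,\infty]$ and
\[
\sx(\zeta)=\Bigl\langle\nu,\frac{\zeta\eta'}{1-t\zeta\eta}\Bigr\rangle,\qquad
\sy(\omega)=\Bigl\langle\mu,\frac{\omega\xi'}{1-t\omega\xi}\Bigr\rangle,\qquad
\sY(\zeta)=\Bigl\langle\mu,\frac{\xi'}{\zeta-\xi}\Bigr\rangle .
\]
Then \eqref{e:sys} says that $\sx\circ\xi$ and $\sy\circ\eta$ are the identity. If $t>0$ and $t\zeta\omega=1$, then
\begin{equation}\label{e:flip}
\sY(\zeta)=t\,\sy(\omega),\qquad t\,\sx(\zeta)=\langle\nu,\eta'/(\omega-\eta)\rangle .
\end{equation}

The map $\sx$ is univalent in $|\zeta|<r$. Indeed, its difference quotient is
\[
\bigl\langle\nu,\ \eta'\,(1-t\zeta_1\eta)^{-1}(1-t\zeta_2\eta)^{-1}\bigr\rangle ,
\]
and the argument of each factor $1-t\zeta_i\eta$ ranges over an interval of length less than $\pi/2$, so the integral is not zero. In the same way, $\sY$ is univalent in $1<|\zeta|\le\infty$. For $1<R\le r$ put $\Omega_R=\sx(\{|\zeta|<R\})$. The function $\xi=\sx^{-1}$ extends to $\Omega_r$.

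\begin{Lemma}\label{l:ift}
A solution extends, in a locally unique way, to an analytic family of solutions for nearby triples. For each $R\in(1,r)$, the family is holomorphic with $\mu$ varying in $E(\Omega_R)$ and $\xi$ in $\mathcal H(\Omega_R)$.
\end{Lemma}

\begin{proof}
Fix $R<R'<r$. Choose $\rho$ so small that $\eta$ is univalent near $\overline{U_{2\rho}}$ and $tR'\sup_{U_{2\rho}}|\eta|<1$. Consider the map
\[
(\xi,\eta,\kappa)\longmapsto(\sx\circ\xi-\kappa\,\mathrm{id},\ \sy\circ\eta-\mathrm{id}).
\]
Here $\kappa\in\mathbb C$, both pairs of functions lie in $\mathcal H(\Omega_{R'})\times\mathcal H(U_{2\rho})$ and vanish at $0$, and $\xi(1)=1$. The map is holomorphic jointly with $\z\in\mathbb C\times E(\Omega_R)\times E(U_\rho)$. Its derivative at the solution is multiplication by $(1/\xi',1/\eta')$ plus a compact operator. As one constraint and one scalar unknown have been added, the derivative is Fredholm of index zero. We have identically
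\[
\langle\mu,(\sx\circ\xi)'\rangle=\iint\frac{\xi'\eta'}{(1-t\xi\eta)^2}\dd\mu\dd\nu=\langle\nu,(\sy\circ\eta)'\rangle .
\]
Therefore $\kappa=1$ at every zero of the map, and $\dot\kappa=0$ for every element $(\dot\xi,\dot\eta,\dot\kappa)$ of the kernel.

We show that the kernel is trivial. For $t=0$ this is immediate, because $\sx$ and $\sy$ are linear. For $t>0$ we have $\dot\xi=u\circ\xi$, where $u=-\dot\sx/\sx'$ is holomorphic in $|\zeta|<r$. Then
\[
\dot\sY+u\sY'=\Bigl\langle\mu,\ \xi'\,\frac{u(\xi)+u'(\xi)(\zeta-\xi)-u(\zeta)}{(\zeta-\xi)^2}\Bigr\rangle
\]
is holomorphic in $|\zeta|<r$, and so is the form $\dot\sY\dd\sx-\dot\sx\dd\sY=(\dot\sY+u\sY')\dd\sx$. By \eqref{e:flip}, the same argument with the two variables interchanged shows that this form is holomorphic in $1<|\zeta|\le\infty$. A holomorphic form on the sphere vanishes. Hence $u=-\dot\sY/\sY'$ continues to an entire function that is $O(\zeta)$. Since $u(0)=u(1)=0$, we obtain $u=0$. Thus $\dot\xi=0$, so $\dot\sy=0$ and $\dot\eta=0$.

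The implicit function theorem now applies. By local uniqueness, the functions obtained for real triples are real, and the strict inequalities persist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:adm}]
By Lemma \ref{l:ift}, $\cR$ is open. Fix $\mu,\nu$ as in (a) or (b), and consider a solution with $0<t\le K$. Put $\tau=t\eta(1)$ and $\Lambda=-\log(1-\tau)$. We first bound $\Lambda$. The functions
\[
u=-\log(1-\tau\xi),\qquad v=-\log(1-t\eta)
\]
increase from $0$ to $\Lambda$, and the second equation of \eqref{e:sys} at $y=1$ reads
\begin{equation}\label{e:log}
t=\langle\mu,u'\rangle .
\end{equation}
In case (a) this gives $c\Lambda\le K$.

In case (b) we may assume that $\Lambda\ge2$. We have $\max(e^{-u},e^{-v})\le1-t\xi\eta\le e^{-u}+e^{-v}$. Differentiating \eqref{e:sys} therefore gives, up to absolute constant factors,
\[
\frac t{u'(x)}\asymp\bigl\langle\nu,e^{-|u(x)-v|}v'\bigr\rangle,\qquad
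\frac t{v'(y)}\asymp\bigl\langle\mu,e^{-|u-v(y)|}u'\bigr\rangle .
\]
Let $x_1=u^{-1}(1)$ and $y_1=v^{-1}(1)$. These relations show that $u'\asymp1/x_1$ on $[0,x_1]$ and $v'\asymp1/y_1$ on $[0,y_1]$. They then show that $\nu[0,y_1]$ and $\mu[0,x_1]$ are $O(tx_1y_1)$. Hence $x_1\ge c_1y_1^\beta$ and $y_1\ge c_1x_1^\alpha$. Since $\alpha\beta<1$, the number $x_1$ is bounded below. The same holds for $1-u^{-1}(\Lambda-1)$. Now \eqref{e:log} gives $c_2(\Lambda-2)\le K$.

Thus $\tau$ is bounded away from $1$. From $\sx(1)=1$ we get $\langle\nu,\eta'\rangle\asymp1$, so $\sx'\asymp1$ on $[0,1]$ and $\xi'\asymp1$. It follows that $\sy'\asymp1$ on $[0,\eta(1)]$ and $\eta'\asymp1$. The maps $\sx$ and $\sy$ are uniformly bounded on complex neighborhoods of fixed width of these intervals. Hence their inverses $\xi$ and $\eta$ are uniformly bounded on a fixed $U_\rho$. By Montel's theorem, the set of solutions with $t\in[0,K]$ is compact. By Lemma \ref{l:ift}, the number of solutions is then finite and locally constant in $t$, and it equals one at $t=0$.

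Finally, the triples satisfying (a) are dense. If some triple had two solutions, then by Lemma \ref{l:ift} so would one of these.
\end{proof}

\subsection{The proof of Theorem \ref{t:coef}}

\emph{The equation for the gradient.} For a function $f(x;\mu)$, let $\mathcal Nf(x)$ be obtained by applying $\nabla$ to $f(x;\cdot)$ and evaluating at the same point $x$. Given $h$, define
\[
\cT f(x)=h(x)f(x)+\int\frac{f(x)-f(u)}{x-u}\,\mu(\mathrm du)+\eps f'(x)+2\eps^2\mathcal Nf(x).
\]
Take $\eps=1/n$ and $h=\hat h:=2\sum_lt^l\nabla f_l$. A direct calculation shows that $(2/n)T_i$ maps $f(\sigma_i;\mu)J_n$ to $(\cT f)(\sigma_i;\mu)J_n$. Here the derivative contributes $2\eps f'$, and the absence of the term $j=i$ contributes $-\eps f'$. So \eqref{e:dunkl} becomes
\begin{equation}\label{e:loop}
\langle\mu,(w-\cT)^{-1}1\rangle=\int\frac{\nu(\mathrm dy)}{w-ty},
\end{equation}
as a formal series in $1/w$ and $t$. Each coefficient of this identity is polynomial in finitely many moments and rational in $\eps$, and is valid for all large $n$ and all $\sigma,a$. It therefore holds identically in $\eps,\mu,\nu$.

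We now construct a solution $h=\sum_{g\ge0}\eps^gh_g$ of \eqref{e:loop}, formal in $\eps$, at every admissible triple.

\emph{The leading order.} For the moment let $h_0$ be any function holomorphic near $\overline{\Omega_R}$, and put $Y=h_0+G_\mu$. At $\eps=0$ the operator is $\cT_0f=(Yf)_+$. Suppose that $1-Y/w$ has no zero and has winding number zero on $\partial\Omega_R$, and put $\ell=\log(1-Y/w)$. Then
\begin{equation}\label{e:WH}
(w-\cT_0)^{-1}f=w^{-1}e^{-\ell_+}\bigl(e^{-\ell_-}f\bigr)_+ .
\end{equation}
In particular $\varphi=(w-\cT_0)^{-1}1$ satisfies $(w-Y)\varphi=e^{\ell_-}$. Integrating this over $\partial\Omega_R$ gives
\begin{equation}\label{e:lead}
\langle\mu,(w-\cT_0)^{-1}1\rangle=-\oint\log(1-Y/w)\dd x .
\end{equation}

Now take $h_0$ from \eqref{e:h0}. It is holomorphic in $\Omega_r$, and $Y\circ\sx=\sY$. Let $\mathsf S$ be the image of $r\le|\zeta|\le\infty$ under $\sY$. For $w\notin\mathsf S$, formulas \eqref{e:WH} and \eqref{e:lead} apply for all $R$ close to $r$. For $t>0$, integrate by parts in \eqref{e:lead} and substitute $\omega=1/(t\zeta)$. By \eqref{e:flip} the result is
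\[
\oint\Bigl\langle\nu,\frac{\eta'}{\omega-\eta}\Bigr\rangle\frac{\sy'(\omega)\dd\omega}{w-t\,\sy(\omega)}=\int\frac{\nu(\mathrm dy)}{w-ty}.
\]
For $t=0$ we have $h_0=0$ and $\cT_01=0$. In both cases \eqref{e:loop} holds at order $\eps^0$.

\emph{The higher orders.} Given $h_0,\dots,h_{g-1}$, let $\Theta_g(w)$ be the coefficient of $\eps^g$ on the left side of \eqref{e:loop}, computed with $h_g=0$. It is a finite sum of terms in which the resolvent \eqref{e:WH} alternates with the operators $h_j$, $\partial_x$ and $2\mathcal N$. Hence it is holomorphic off $\mathsf S$ and is $O(w^{-2})$. By differentiating \eqref{e:lead} with respect to $h_0$, we see that the equation at order $\eps^g$ is
\begin{equation}\label{e:lin}
\oint\frac{h_g\dd x}{w-Y}+\Theta_g(w)=0 .
\end{equation}
The function $\Theta_g(\sY)\sY'$ is holomorphic in $1<|\zeta|<r$, and its Laurent series has no term in $\zeta^{-1}$. Define $h_g$ on $\Omega_r$ by
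\begin{equation}\label{e:rec}
h_g(\sx(\zeta))\,\sx'(\zeta)=\bigl(\Theta_g(\sY(\zeta))\,\sY'(\zeta)\bigr)_+ .
\end{equation}
The map $\sY$ sends the circle $|\zeta|=R$ to a clockwise curve around $\mathsf S$. For large $w$, Cauchy's formula therefore gives $\Theta_g(w)=-\oint\Theta_g(\sY)\sY'(w-\sY)^{-1}\dd\zeta$. The negative part of the Laurent series is $O(\zeta^{-2})$ and contributes nothing to this integral. This proves \eqref{e:lin}.

By induction, for every $R\in(1,r)$ the function $h_g$ is holomorphic in $x\in\Omega_R$ and in $\z$ near the given triple, with $\mu$ varying in $E(\Omega_R)$. This property is what allows $\mathcal N$ to be applied throughout $\Omega_r$. It holds for $h_0$ by Lemma \ref{l:ift}. It passes to $h_g$ because \eqref{e:WH} and \eqref{e:rec} involve finitely many contour integrals, which can be taken over circles with radii in $(R,r)$. The same induction shows that $h_g=0$ at $t=0$.

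\emph{Identification.} Expand $h$ in powers of $t$, and expand each coefficient of $\hat h$ in a Laurent series in $\eps$. Both solve \eqref{e:loop} and vanish at $t=0$. Suppose that they differ. Take the lowest power of $t$ in the difference, and let $k(x;\mu,\nu)$ be the coefficient of the lowest power of $\eps$ in it. Then $k$ is entire in $x$, and it satisfies the linearization of \eqref{e:lead} at $h_0=0$. That is, $\oint kG_\mu^j\dd x=0$ for all $j\ge0$. Since $G_\mu$ is univalent in $|x|>1$, Runge's theorem shows that each $x^{-j}$ is a uniform limit on $|x|=2$ of polynomials in $G_\mu$. Hence $k=0$, a contradiction.

Thus $h=\hat h$. By homogeneity in $\sigma$, we have $lf_l=\langle\mu,x\nabla f_l\rangle$. It follows that $f_{g,l}=0$ for $g<0$, and that the analytic function \eqref{e:Fg} has the stated Taylor series. \qed

\medskip
We record two consequences. Each follows by comparing Taylor series and continuing analytically in $t$. First, $2\nabla F_0=h_0$, and $F_g$ is symmetric in $\mu$ and $\nu$. (The system \eqref{e:sys} is symmetric up to the rescaling $(\xi,\eta)\mapsto(c\xi,\eta/c)$.) Hence
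\begin{equation}\label{e:X}
X(y):=2\nabla_\nu F_0(y)+G_\nu(y)=\Bigl\langle\nu,\frac{\eta'}{\eta(y)-\eta}\Bigr\rangle .
\end{equation}
Second, fix $m\ge2$ and put
\[
S_n=\sum_{g=0}^mn^{2-g}F_g,\qquad \Delta_n=\log J_n-S_n .
\]
If $\sigma=c+s\tilde\sigma$ with $s>0$, then $\log J_n(t,\sigma,a)=ntc|a|/2+\log J_n(ts,\tilde\sigma,a)$. The same identity holds for $S_n$ when both triples are admissible. So \emph{$\Delta_n$ is invariant under such affine changes of $\sigma$, and likewise of $a$}.

\subsection{Small coupling, and the deletion of one eigenvalue}\label{s:step}

\begin{Lemma}\label{l:small}
We have $\Delta_n=O(n^{1-m})$, uniformly for $0\le t\le n^{-5/2}$ and $\sigma,a\in[0,1]^n$.
\end{Lemma}

\begin{proof}
For complex $t$ with $|t|\le n^{-2}/2$ we have $|J_n-1|\le1/2$. Hence, in the stated range, $\log J_n$ differs from its Taylor polynomial of degree $2m$ by $O(n^{-m})$. So does $S_n$, because $\{0\}\times\cP^2$ is a compact subset of $\cR$. By Theorem \ref{t:coef}, corresponding Taylor coefficients differ by $O(n^{1-m})$.
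\end{proof}

The next result shows that $e^{S_n}$ nearly satisfies \eqref{e:corner} at any coupling. With the notation of that formula, put
\[
W=\tfrac12ntx(|a|-|b|)+S_{n-1}\bigl(\tfrac{nt}{n-1},\hat\sigma,b\bigr)-S_n(t,\sigma,a).
\]

\begin{Proposition}\label{p:step}
Let $\cC\subset\cR$ be compact. Then $\log\E e^W=O(n^{-m})$, uniformly over all $(t,\sigma,a)$ whose triple lies in $\cC$ and over all entries $x$ of $\sigma$.
\end{Proposition}

\begin{proof}
Replace $\cC$ by a compact neighborhood in $\cR$ that is closed under decreasing $t$. We first show that $\log\E e^W$ has an expansion with analytic coefficients, and then that these coefficients vanish.

\emph{Step 1: a class of functionals.} Put $P(y)=\prod(y-a_j)$, $Q(y)=\prod(y-b_l)$ and $\Gamma=P/Q$. By interlacing, $\Gamma$ belongs to $\mathcal G=\{1/G_\pi\mid\pi\in\cP\}$. This set is convex. Indeed, it consists of the Pick functions on $\mathbb C\setminus[0,1]$ that are asymptotic to $y$ at infinity, negative on $(-\infty,0)$ and positive on $(1,\infty)$. It is compact in $y+\mathcal B_\rho$, where $\mathcal B_\rho$ is the space of bounded holomorphic functions outside $\overline{U_\rho}$.

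Let $\mathfrak A$ be the class of functions $\phi(\Gamma,\eps,\z,x)$ that, for some $\rho$, are holomorphic near the compact set $\mathcal G\times\{0\}\times\cC\times[0,1]$. For $\phi\in\mathfrak A$ and $y\in U_\rho$, put
\[
\mathcal D_y\phi=D\phi(\Gamma)\bigl[\Gamma/(\cdot-y)\bigr].
\]
This is holomorphic in $y$, and at $y=b_l$ it equals $\partial\phi/\partial b_l$.

Let $\eps=1/n$. We have $|a|-|b|=\lim_{y\to\infty}(y-\Gamma(y))$. The triple after the deletion is
\[
\hat\z=\frac{(t,\ \mu-\eps\delta_x,\ \nu+\eps\chi)}{1-\eps},\qquad\text{where}\quad\langle\chi,f\rangle=-\oint f\,\frac{\Gamma'}\Gamma\dd y .
\]
Therefore
\begin{equation}\label{e:W}
\eps W=\frac{tx}2(|a|-|b|)+\sum_{g=0}^m\eps^g\,\frac{(1-\eps)^{2-g}F_g(\hat\z)-F_g(\z)}\eps
\end{equation}
belongs to $\mathfrak A$. Since $\mathcal D_y\langle\chi,f\rangle=f'(y)$ and $\mathcal D_y(|a|-|b|)=-1$, formula \eqref{e:X} gives
\begin{equation}\label{e:DW}
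\tfrac n2G_\nu(y)+\mathcal D_yW=\tfrac n2\bigl(X(y)-tx\bigr)+k(y),
\end{equation}
where $k(y)\in\mathfrak A$ depends holomorphically on $y$ near $[0,1]$.

\emph{Step 2: a factorization.} By \eqref{e:sys} and \eqref{e:X},
\[
X(y)-tx=\bigl(1-t\xi(x)\eta(y)\bigr)\int\frac1{\eta(y)-\eta(u)}\,\frac{\eta'(u)\,\nu(\mathrm du)}{1-t\xi(x)\eta(u)} .
\]
The integral is the Cauchy transform of a positive measure, evaluated at $\eta(y)$. So for small $\rho$, uniformly on $\cC$, the function $X-tx$ has no zeros in $U_\rho\setminus[0,1]$ and has winding number $-1$ around $[0,1]$. Splitting $\log(y(X-tx))$ into its two parts, we obtain
\[
X-tx=q/\Gamma_* .
\]
Here $q$ is holomorphic and zero-free in $U_\rho$, while $\Gamma_*$ is holomorphic and zero-free off $[0,1]$ and is asymptotic to $y$. Both depend analytically on $(\z,x)$. If $\nu$ has finite support, then the zeros and poles of $X-tx$ interlace, and so $\Gamma_*\in\mathcal G$. By continuity this holds for all $\nu$.

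\emph{Step 3: integration by parts.} Suppose that the $a_j$ are distinct. Let $\varrho$ be the probability density proportional to $e^W$ times \eqref{e:DA}, and let $\tilde\E$ be its expectation. Let $f(y)\in\mathfrak A$ depend holomorphically on $y$ near $[0,1]$. Then
\[
\sum_l\int\frac\partial{\partial b_l}\Bigl(\frac{P(b_l)}{Q'(b_l)}f(b_l)\varrho\Bigr)\dd b=0 .
\]
Indeed, $Q'(b_l)$ cancels the factors of the Vandermonde product that contain $b_l$, and $|P(b_l)|^{1/2}$ vanishes at both endpoints. Carrying out the differentiation, writing the sum over $l$ as a sum of residues, and using $P'/Q=nG_\nu\Gamma$ and \eqref{e:DW}, we obtain
\begin{equation}\label{e:ibp}
\tilde\E\oint\Gamma\,(X-tx)f\dd y=-2\eps\,\tilde\E\oint\Gamma\,\bigl(kf+f'+\mathcal D_yf(y)\bigr)\dd y .
\end{equation}

Given $\phi\in\mathfrak A$, choose
\[
f(y)=\frac1{q(y)}\int_0^1D\phi\bigl(\Gamma_*+\theta(\Gamma-\Gamma_*)\bigr)\bigl[\Gamma_*/(\cdot-y)\bigr]\dd\theta ,
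\]
which is well defined because $\mathcal G$ is convex. For $u$ outside the contour,
\[
\oint\frac{\Gamma(y)}{\Gamma_*(y)}\,\frac{\Gamma_*(u)}{u-y}\dd y=\Gamma(u)-\Gamma_*(u).
\]
Hence the integral on the left side of \eqref{e:ibp} equals $\phi(\Gamma)-\phi(\Gamma_*)$. We have shown that
\[
\tilde\E\phi=\phi(\Gamma_*)+\eps\,\tilde\E\,\mathcal L\phi ,
\]
where $\mathcal L\phi$, defined by the right side of \eqref{e:ibp}, again belongs to $\mathfrak A$ (with a smaller $\rho$). Functions in $\mathfrak A$ are bounded for small $\eps$. Iteration therefore gives
\[
\tilde\E\phi=\sum_{j=0}^m\eps^j(\mathcal L^j\phi)(\Gamma_*)+O(\eps^{m+1}).
\]

Apply this to $\phi=\eps\,\partial_tW$ and expand in $\eps$. We have $\partial_t\log\E e^W=\tilde\E\,\partial_tW$, and $W=0$ at $t=0$. Integrating in $t$, we find
\begin{equation}\label{e:R}
\log\E e^W=\sum_{j=0}^mn^{1-j}R_j(\z,x)+O(n^{-m}),
\end{equation}
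with analytic coefficients $R_j$. By continuity, \eqref{e:R} also holds when the $a_j$ are not distinct. By \eqref{e:W}, $R_j$ does not depend on the choice of $m\ge j$.

\emph{Step 4: the coefficients vanish.} Keep $\mu$, $\nu$ and $x$ fixed, and let $n\to\infty$ by repeating all entries of $\sigma$ and $a$ equally often. Take $t=\theta n^{-3}$ with $0\le\theta\le1$. By \eqref{e:corner} and Lemma \ref{l:small}, the left side of \eqref{e:R} is $O(n^{1-m})$. If $R_j=\sum_lR_{j,l}t^l$, then the right side has the expansion $\sum R_{j,l}\theta^ln^{1-j-3l}$. Hence $R_{j,l}=0$ whenever $j+3l<m$. Since $m$ is arbitrary, all Taylor coefficients of $R_j$ vanish. Since $R_j$ is analytic on the segment from $(0,\mu,\nu)$ to $\z$, it vanishes at $\z$.
\end{proof}

\subsection{The proof of Theorem \ref{t:main}}

By affine invariance, $\Delta_n$ can be regarded as a function $\Delta(\lambda,a)$ of $\lambda=nt\sigma$ and $a$, unchanged by translation of $\lambda$. It may be computed in any admissible normalization. Let $\lambda_1\le\dots\le\lambda_N$ satisfy
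\begin{equation}\label{e:lam}
\lambda_j-\lambda_i\le M(j-i+N^{1/10}),\qquad 1\le i\le j\le N .
\end{equation}
We shall prove that, uniformly in $a\in[0,1]^N$,
\begin{equation}\label{e:goal}
\Delta(\lambda,a)=O\bigl(N^{(1-m)/8}\bigr).
\end{equation}
As $m$ is arbitrary and the $F_g$ are bounded on compact sets, this will give case (i).

\emph{Step 1: descent.} Let $n_0=\lceil N^{1/8}\rceil$. Take $n\ge n_0$ consecutive entries of $\lambda$ and rescale their convex hull to $[0,1]$; if they all coincide, take $t=0$. By \eqref{e:lam}, the resulting triple satisfies $t\le2M$ and
\[
\mu(I)\ge t|I|/M-(N^{1/10}+1)/n
\]
for every interval $I\subset[0,1]$. As $N\to\infty$, all limit points of such triples lie in the compact set $\{t\le2M,\ \mu\ge(t/M)\dd x\}$, which is contained in $\cR$ by Theorem \ref{t:adm}(a). So for large $N$ all these triples lie in one compact subset of $\cR$, \emph{whatever the measure $\nu$}.

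Fix a block $\lambda^0$ of $n_0$ consecutive entries, and reach it from $\lambda$ by deleting one extreme entry at a time. Let $Z=H'\diag(a)H$. Let $\mathbb P_\lambda$ be the probability measure whose density with respect to Haar measure is proportional to $\exp(\frac12\sum\lambda_iZ_{ii})$. Under $\mathbb P_\lambda$, the spectra of the corresponding principal submatrices of $Z$ form a Markov chain. Its transition law is the law of $b$, reweighted by the integrand of \eqref{e:corner}. For one step of this chain, $\E e^W$ is the conditional expectation of $e^{\Delta_n-\Delta_{n-1}}$. Proposition \ref{p:step} applies at every step, and therefore
\begin{equation}\label{e:mart}
e^{-\Delta(\lambda,a)}=\E_\lambda\bigl[e^{-\Delta(\lambda^0,a^0)}\bigr]\bigl(1+O(n_0^{1-m})\bigr).
\end{equation}
Here $a^0$ is the spectrum of the submatrix $Z^0$ that belongs to the block. Trivially $|\Delta(\lambda^0,a^0)|\le Cn_0^2$. Hence
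\begin{equation}\label{e:rough}
\Delta(\lambda,a)=O(N^{1/4}).
\end{equation}

If $\lambda_N-\lambda_1\le3N^{2/3}$, then by the pigeonhole principle some block has coupling $O(N^{-1/3})$, which is $o(n_0^{-5/2})$. Then \eqref{e:goal} follows from \eqref{e:mart} and Lemma \ref{l:small}. In the remaining case, choose a block that contains the entry nearest to $(\lambda_1+\lambda_N)/2$. The block has width $O(n_0)$, and its distance from $\lambda_1$ and $\lambda_N$ exceeds $N^{2/3}$.

\emph{Step 2: the matrix $Z^0$ is almost scalar.} Let $v$ be a unit vector supported on the block, and let $\theta=\pm N^{2/3}$. The spectrum $\lambda^\theta$ of $\diag(\lambda)+\theta vv'$ interlaces $\lambda$ and has the same extreme entries. It therefore satisfies \eqref{e:lam} with $2M$, and \eqref{e:rough} holds for it as well.

Use the same normalization for $\lambda$ and $\lambda^\theta$. There is $t_0>0$ with $[0,t_0]\times\cP^2\subset\cR$, so we may arrange that $t\ge t_0$. Let $\mu$ and $\mu^\theta$ be the two empirical measures, let $x_0$ be a normalized entry of the block, and put $\vartheta=\theta/(Nt)=O(N^{-1/3})$. For $f$ in the unit ball of $\mathcal H(U_\rho)$,
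\[
\langle\mu^\theta-\mu,f\rangle=\frac1N\int_0^\vartheta v'f'\bigl(\diag(\sigma)+svv'\bigr)v\dd s=\frac\vartheta Nf'(x_0)+O(N^{-5/3}).
\]
By \eqref{e:rough} and the analyticity of the $F_g$, it follows that
\[
\log\E_\lambda e^{\theta v'Zv/2}=S_N(t,\mu^\theta,\nu)-S_N(t,\mu,\nu)+O(N^{1/4})=\theta z_0/2+O(N^{1/3}),
\]
where $z_0$ depends neither on $v$ nor on the sign of $\theta$. By Markov's inequality, for a large constant $C$,
\[
\mathbb P_\lambda\bigl(|v'Zv-z_0|>CN^{-1/3}\bigr)\le2e^{-N^{1/3}} .
\]
The unit sphere of the block has a $\frac14$-net with at most $9^{n_0}$ points. Hence $\|Z^0-z_0I\|_{\rm op}\le2CN^{-1/3}$ outside an event of probability at most $\exp(-N^{1/3}/2)$.

\emph{Step 3: conclusion of case {\rm(i)}.} The exceptional event contributes at most $\exp(CN^{1/4}-N^{1/3}/2)$ to the expectation in \eqref{e:mart}. Outside that event, $a^0$ lies in an interval of length $O(N^{-1/3})$. After this interval is rescaled to $[0,1]$, the coupling is $O(N^{-1/3})=o(n_0^{-5/2})$. Lemma \ref{l:small} then gives $\Delta(\lambda^0,a^0)=O(n_0^{1-m})$, and \eqref{e:goal} follows.

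\emph{Step 4: case {\rm(ii)}.} Delete the $\lceil\delta d\rceil$ smallest and the $\lceil\delta d\rceil$ largest entries of $\sigma$, one at a time and without rescaling $\sigma$. By interlacing, each deletion changes $t$ and the two distribution functions by $O(1/d)$. If $\delta$ is small enough, every triple that can occur lies in a fixed compact neighborhood of $\cC$ in $\cR$. Proposition \ref{p:step} therefore gives the analog of \eqref{e:mart} for these steps, with error $O(d^{1-m})$. The remaining entries of $\lambda=dt\sigma$ satisfy \eqref{e:lam} with a new constant. Since \eqref{e:goal} is uniform in $a$, the theorem follows. \qed

\subsection{The proofs for Section \ref{s:L}}

\begin{proof}[Proof of Theorem \ref{t:LY}]
Let $\mathcal E$ be the Dunkl kernel of the root system $B_p$, with multiplicity $k=(d-p)/2$ on the roots $\pm e_i$ and $\frac12$ on the roots $\pm e_i\pm e_j$. By \cite[Section 4]{Ro}, $\Psi_{d,p}(b)$ is the average of $\mathcal E(b,\omega)$ over $\omega\in\{\pm1\}^p$.

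Put $\phi_s(\omega)=\mathcal E(sb,\omega)$, and let $X_i$ change the sign of $\omega_i$. Of the two reflections in $e_i\pm e_j$, one fixes $\omega$ and the other changes both signs. So the eigenvalue equation of $\mathcal E$ in the radial direction is
\[
\partial_s\phi_s=\sum_i\Bigl(b_i\omega_i+\frac ks(X_i-1)\Bigr)\phi_s+\frac1{2s}\sum_{i<j}(X_iX_j-1)\phi_s .
\]
Encode $\phi$ by the multi-affine polynomial $P(z)=2^{-p}\sum_\omega\phi(\omega)\prod(1+\omega_iz_i)$. Call $P$ \emph{stable} if it has no zero in the closed unit polydisc. We show that, for $0<s\le1$, the flow of each summand preserves stability.

For the $i$th summand of the first sum, fix the other variables and write $P=u+vz_i$. The flow is $\dot u=b_iv$, $\dot v=b_iu-2(k/s)v$. When $|u|=|v|\ne0$, the derivative of $|u|^2-|v|^2$ is at least $4|v|^2(k/s-|\operatorname{Im}b_i|)>0$. So the inequality $|u|>|v|$ is preserved.

The flow of $X_iX_j-1$ replaces $P$ by a convex combination of $P(z_i,z_j)$ and $P(-z_i,-z_j)$. If $P$ is stable, then $P(\theta z_i,\theta z_j)=c(1-\alpha\theta)(1-\beta\theta)$ with $c\neq0$ and $|\alpha|,|\beta|<1$. The ratio of the values at $\theta=\pm1$ is $\frac{1-\alpha}{1+\alpha}\cdot\frac{1-\beta}{1+\beta}$. This is a product of two numbers with positive real part, so it is not a negative real number. Hence the convex combination does not vanish.

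For small $s>0$, the polynomial $P_s$ is close to $1$ and so is stable. By the Lie--Trotter formula, $P_1$ is a limit of stable polynomials. It is not identically zero, because the linear flow is invertible. By Hurwitz's theorem, $\Psi_{d,p}(b)=P_1(0)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:L}]
By Theorem \ref{t:LY}, $u(s)=d^{-2}\log\Psi_{d,p}(sB)$ is holomorphic in the strip $|\operatorname{Im}s|<1/(2K^2)$. Moreover $u(0)=0$ and $\operatorname{Re}u\le K|s|$. Put
\[
\varphi(\zeta)=\frac1{\pi K^2}\log\frac{1+\gamma\zeta}{1-\gamma\zeta},
\]
with $\gamma<1$ chosen so that $\varphi(\zeta_0)=1$ for some $\zeta_0\in(0,1)$. Then $\varphi$ maps the unit disc conformally onto a bounded part of the strip. By the Borel--Carath\'eodory inequality,
\begin{equation}\label{e:cl}
u(\varphi(\zeta))=\sum_{l\ge1}c_l\zeta^l,\qquad|c_l|\le C_K .
\end{equation}

For $d>l$, the zonal series shows that $c_l=c_l(\eps;\nu_B)$, with $\eps=1/d$, is a polynomial of degree at most $l$ in the moments of $\nu_B$. Its denominators come from the partitional shifted factorials $(d/2)_\kappa$ with $|\kappa|\le l/2$. Hence, with $q_l=\prod_{j=1}^l(1-j^2\eps^2)^l$, the product $q_lc_l$ is a Laurent polynomial in $\eps$ of degree at most $D=4l^2$.

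We bound this product on an interval of values of $\eps$, keeping $\nu_B$ fixed. Add mass at $0$ so that $\nu_B$ has mass $1-1/K$. Draw $N$ independent points from the normalized measure, and let $\nu_N$ give each of them mass $(1-1/K)/N$. Then
\[
\Pi(\eps,1/N)=\E\bigl[q_l(\eps)\,c_l(\eps;\nu_N)\bigr]
\]
is a polynomial of degree at most $l$ in $1/N$, and $\Pi(\eps,0)=q_l(\eps)c_l(\eps;\nu_B)$. Repeating each point $(K-1)n$ times realizes $\nu_N$ in dimension $KnN$, with the hypotheses of the theorem satisfied. By \eqref{e:cl}, $|\Pi(1/(KnN),1/N)|\le C_K$ for all $N\ge1$ and $n>l$. In particular, $\Pi$ contains no negative powers of $\eps$.

By Markov's inequality for derivatives, a polynomial of degree at most $D$ that is bounded by $C$ on an $h/(4D^2)$-dense subset of $[0,h]$ is bounded by $2C$ on $[0,h]$. Let $N_0=4D^2$. Apply this fact first in $\eps$, using all $n\ge N_0$, and then in $1/N$, using $N_0\le N\le N_0^2$. We obtain
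\[
|\Pi(\eps,0)|\le4C_K\qquad\text{for }0\le\eps\le h:=1/(KN_0^3).
\]
By Markov's inequality again, the $j$th derivative of $\Pi(\eps,0)$ on $[0,h]$ is $O(l^{16j})$. The same holds for $c_l(\eps;\nu_B)$, because $1/q_l$ is bounded for complex $|\eps|\le l^{-2}/2$. Therefore
\[
c_l=\sum_{g=0}^mc_{l,g}d^{-g}+O\bigl((l^{16}/d)^{m+1}\bigr),\qquad c_{l,g}=O(l^{16g}).
\]
For $1/d\le h$ this is Taylor's formula. For $1/d>h$ it follows from \eqref{e:cl}, since $l^{16}/d$ is then bounded below.

The series $\sum_lc_{l,g}\zeta^l$ converges in the unit disc and provides the continuation of $L_g(\varphi(\zeta),\nu_B)$. Multiplying the last estimate by $\zeta_0^l$ and summing over $l$ completes the proof.
\end{proof}

\section{Concluding remarks}

The zonal polynomial series still determines the asymptotics far outside the range in which it can be truncated after a fixed number of terms. One takes its logarithm, collects powers of $1/d$, and continues each coefficient analytically in the coupling.

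Several questions are not settled here. Unlike those of \cite{BR}, our error constants are not explicit. The exponent $1/10$ in \eqref{e:gap} comes from the method. Theorem \ref{t:main} does not cover the case in which both spectra have interior gaps, and Theorem \ref{t:L} does not cover $p/d\to1$. Phase transitions are expected in both settings, as in the model of Gross and Witten \cite{GW}, and near them a different kind of expansion should be needed.

\end{document}
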